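\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{accents}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\KOMAoptions{abstract=true}

\newcommand{\KN}{{\accentset{\leftrightarrow}{K}}_n}
\newcommand{\TL}[2]{#1{:}#2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reach}[1]{\rightsquigarrow_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{An asymptotically tight bound for fixed-point cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every edge of the complete bidirected graph $\KN$ carries a function from $[d]=\{1,\dots,d\}$ to itself. Let $R_f(d)$ be the largest $n$ for which this can be done so that no cycle composes to a map with a fixed point. This quantity, also called the \emph{rainbow cycle number}, arose in the study of EFX allocations. It is at least $d$, and Berendsohn, Boyadzhiyska, and Kozma conjectured that it equals $d$. The best previous upper bound, due to Sivashankar, is $R_f(d)<ed$.

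We prove that $R_f(d)\le d+O(d^{3/4}\log d)$, which establishes the conjecture asymptotically. The exact equality remains open.

The result also determines the asymptotics for permutation labels, where the best known bound was $2d-4$. It further gives the optimal leading constant in the rainbow-cycle bound for approximate EFX allocations, and the proof yields an improved lower bound on the rainbow path degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\KN$ be the digraph on $n$ vertices in which every ordered pair of distinct vertices is an edge. A \emph{$d$-labeling} $\ell$ of $\KN$ gives each edge $(u,v)$ a function $\ell_{uv}\colon[d]\to[d]$. A simple directed cycle is a \emph{fixed-point cycle} if applying its labels in order sends some $x\in[d]$ back to itself. A labeling without such a cycle is \emph{fixed-point-free}, and $R_f(d)$ is the largest $n$ for which $\KN$ has a fixed-point-free $d$-labeling.

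A standard example shows that $R_f(d)\ge d$. On the vertex set $[d]$, put the identity on increasing edges and the map $x\mapsto x+1 \pmod d$ on decreasing edges. A cycle then shifts every value by its number of decreasing edges, and this number lies strictly between $0$ and $d$.

The problem is due to Chaudhury, Garg, Mehlhorn, Mehta, and Misra~\cite{CGMMM21}, who showed that $R_f(d)\le d^4+d$. Berendsohn, Boyadzhiyska, and Kozma~\cite{BBK22} gave the formulation above, proved that $R_f(d)\le d^{2+o(1)}$, and conjectured that $R_f(d)=d$. The bound was lowered to $O(d\log d)$ by Akrami, Alon, Chaudhury, Garg, Mehlhorn, and Mehta~\cite{AAC22}, and independently by Chashm Jahan, Seddighin, Seyed-Javadi, and Sharifi~\cite{CSSS23}. Recently, Sivashankar~\cite{Siv26} proved that $R_f(d)<ed$ by a short counting argument. The conjecture is known to hold for $d\le4$~\cite{CGMMM21,KS24}.

Our main result is that the example above is asymptotically optimal.

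\begin{restatable}{theorem}{ThmMain}\label{thm:main}
For all $d\ge2$ we have $R_f(d)\le d+O(d^{3/4}\log d)$. In particular, $R_f(d)=(1+o(1))\,d$.
\end{restatable}

\paragraph{EFX allocations.}
Consider $n$ agents with additive valuations on a set of indivisible goods. A partial allocation is \emph{$(1-\varepsilon)$-EFX} if each agent values their own bundle at least $1-\varepsilon$ times as much as any other bundle from which any one good has been removed. The original purpose of $R_f(d)$ was to bound the number of goods that have to stay unallocated.

\begin{theorem}[\cite{CGMMM21}; stated in this form in {\cite[Proposition~2]{Siv26}}]\label{thm:efx}
For every integer $d\ge1$ and every $\varepsilon\in(0,1/2]$, there is a $(1-\varepsilon)$-EFX allocation with at most $2n/(\varepsilon d)+R_f(d)$ unallocated goods.
\end{theorem}

Taking $d=\lceil\sqrt{2n/\varepsilon}\,\rceil$ and applying Theorem~\ref{thm:main} gives the following.

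\begin{corollary}
For every $\varepsilon\in(0,1/2]$, there is a $(1-\varepsilon)$-EFX allocation with at most $2\sqrt{2n/\varepsilon}+O\big((n/\varepsilon)^{3/8}\log(n/\varepsilon)\big)$ unallocated goods.
\end{corollary}

The order of magnitude was already obtained in~\cite{Siv26}. We gain a factor of $\sqrt e$ in the leading term, and since $R_f(d)\ge d$, Theorem~\ref{thm:efx} cannot give a smaller leading term. Unlike the result of~\cite{Siv26}, ours concerns existence only.

\paragraph{Rainbow cycles and rainbow paths.}
Call a pair $\TL{v}{x}$, consisting of a vertex $v$ and a value $x\in[d]$, a \emph{state at $v$}. The state $\TL{u}{y}$ is \emph{reachable} from $\TL{v}{x}$ if the labels along some simple path from $v$ to $u$ send $x$ to $y$. The states form an $n$-partite digraph, in which fixed-point cycles appear as \emph{rainbow} cycles, that is, cycles meeting each part at most once. Up to the direction of the edges, this is the setting of~\cite{CGMMM21}. We derive Theorem~\ref{thm:main} from a statement about reachability that does not involve $d$.

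\begin{restatable}{theorem}{ThmReach}\label{thm:reach}
Let $n$ be larger than a suitable absolute constant, and let $s^\star$ be a state in a fixed-point-free labeling of $\KN$. Then there is a vertex, other than that of $s^\star$, at which at least $n-80\,n^{3/4}\ln n$ states are reachable from $s^\star$.
\end{restatable}

The \emph{rainbow path degree} $H(n)$ of~\cite{CSSS23} is, in our language, the least possible number of other states reachable from a state, over all $d$ and all fixed-point-free $d$-labelings of $\KN$. It was conjectured there that $H(n)=\lfloor n^2/2\rfloor-1$. The best lower bound so far was $(1/e-o(1))n^2$~\cite{Siv26}. We reach the conjectured value asymptotically.

\begin{corollary}\label{cor:H}
We have $H(n)\ge n^2/2-O(n^{7/4}\log n)$.
\end{corollary}

\paragraph{Permutation labels and zero-sum cycles.}
Let $R_p(d)$ be the analogue of $R_f(d)$ in which all labels are permutations. The example above shows that $d\le R_p(d)\le R_f(d)$. The bound $R_p(d)\le2d-2$ of~\cite{BBK22,AAC22} was improved to $2d-4$, for $d\ge4$, in~\cite{CSSS23}. Theorem~\ref{thm:main} removes the factor $2$.

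\begin{corollary}
For all $d\ge2$ we have $d\le R_p(d)\le d+O(d^{3/4}\log d)$.
\end{corollary}

As observed in~\cite{BBK22}, the case where the labels are translations of a group of order $d$ is the zero-sum cycle problem of Alon and Krivelevich~\cite{AK21} and of M\'esz\'aros and Steiner~\cite{MS21}. More is known in this special case. Campbell, Gollin, Hendrey, and Steiner~\cite{CGHS24} proved the sharp bound $d$ for groups of odd order and announced it for groups of even order, and Diwan~\cite{Diw24} obtained a nearly sharp bound for all cyclic groups.

\paragraph{Techniques.}
A state \emph{offers} to each other vertex the value to which it is mapped there. We build one long path along which some unvisited vertex receives a new offer at almost every step. If the states could be placed on a line with all edges pointing forward, it would suffice always to move to the farthest offer at an unvisited vertex. This greedy rule is familiar from the study of sequences containing all permutations (see~\cite{KK76}). In general there is no such line, and we need two substitutes.

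To prevent an offer from recurring soon, we order the current offers so that earlier ones are unlikely to reach later ones. The existence of this ordering follows from a variant of the random transversal argument of~\cite{AK21,AAC22}.

To prevent an offer from recurring much later, we show that most offers can rejoin our path through a small reserved set of vertices. Making such an offer again would close a fixed-point cycle. The reason that offers can rejoin the path is that its endpoint has only $O(\log n)$ entropy, and so is insensitive to most of the choices made along the way. This use of entropy comes from the theory of random walks~\cite{KV83,BDKY15}. Finally, multiplicative weights (see~\cite{AHK12}) keep the exceptional offers from accumulating at the vertices that survive longest.

\paragraph{Open questions.}
We do not prove that $R_f(d)=d$, or even that $R_p(d)=d$, and a bound of the form $d+O(1)$ would already be interesting. The exponent $3/4$ cannot be lowered by adjusting our parameters: the proof incurs four losses whose product is about $n^3$ (see the end of \S\,\ref{sec:main}). We also leave open whether a fixed-point cycle can be found in polynomial time once $n\ge(1+o(1))d$.

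\paragraph{Organization of the paper.}
Notation and two probabilistic lemmas are collected in \S\,\ref{sec:prelim}. The ordering of the offers is constructed in \S\,\ref{sec:order}. In \S\,\ref{sec:walk} we define a random path and analyze one phase of its construction. Theorems~\ref{thm:reach} and~\ref{thm:main} and Corollary~\ref{cor:H} are proved in \S\,\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a $d$-labeling $\ell$ of $\KN$, and let $V$ be the vertex set. For a state $s=\TL{v}{x}$ and a vertex $u\ne v$, the \emph{offer of $s$ at $u$} is the state $s[u]=\TL{u}{\ell_{vu}(x)}$. As in~\cite{BBK22}, a \emph{valued path} is a nonempty sequence of states at distinct vertices, each an offer of the one before. If it has at least two states and its first state is an offer of its last, then its vertices form a fixed-point cycle.

For $A\subseteq V$, we write $s\reach{A}s'$ if there is a valued path from $s$ to $s'$ whose interior vertices all lie in $A$. In particular, $s\reach{A}s$. The relation is preserved when $A$ is enlarged, and it does not depend on whether $A$ contains the vertices of $s$ and $s'$.

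A \emph{$q$-random subset} of a set contains each element independently with probability $q$. For a weight function $w$ we write $w(A)=\sum_{u\in A}w(u)$. We use Chernoff's bound in the following form: a sum of independent $[0,1]$-valued random variables with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

The first lemma is a standard instance of negative dependence~\cite{DR98}.

\begin{lemma}\label{lem:neg}
Put each element of $V$, independently and uniformly at random, into one of the sets $A_1,\dots,A_k$. If $g$ is a nonnegative function on subsets of $V$ that is decreasing under inclusion, then $\E\prod_{i=1}^k g(A_i)\le(\E\,g(A_1))^k$.
\end{lemma}

\begin{proof}
Change the distribution one element $v$ at a time, so that $v$ joins each $A_i$ independently with probability $1/k$. Given the memberships of all other elements, we can write $g(A_i)=a_i(1-b_i\mathbf 1_{v\in A_i})$ with $a_i\ge0$ and $b_i\in[0,1]$. The change turns the conditional expectation of the product from $(\prod_i a_i)(1-\sum_i b_i/k)$ into $(\prod_i a_i)\prod_i(1-b_i/k)$, which is no smaller. After all changes, the $A_i$ are independent and have their original marginal distributions.
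\end{proof}

The second lemma says that an outcome with few possible values can rule out only a few of the alternatives that were available on the way to it.

\begin{lemma}\label{lem:entropy}
Let $Y,F,X_0,\dots,X_{T-1}$ be random variables with finite ranges, where $Y$ takes at most $N$ values, and put $F_t=(F,X_0,\dots,X_{t-1})$. For every $0\le t<T$ and every value $z$ of $Y$, let $E_{t,z}$ be an event that is determined by $F_{t+1}$ and disjoint from $\{Y=z\}$. Put $\beta_t(z)=\Pr(E_{t,z}\mid F_t)$. Then
\[
\sum_{t=0}^{T-1}\E\,\beta_t(Y)\le\ln N .
\]
\end{lemma}

\begin{proof}
Let $\mu_t(z)=\Pr(Y=z\mid F_t)$. By Bayes' rule, conditioning further on $Y=z$ multiplies the $F_t$-conditional probability of each value of $X_t$ by $\mu_{t+1}(z)/\mu_t(z)$. Since $\mu_{t+1}(z)=0$ on $E_{t,z}$, we obtain
\[
\E\left[\frac{\mu_t(z)}{\mu_{t+1}(z)}\;\middle|\;F_t,\ Y=z\right]
=\Pr\big(\mu_{t+1}(z)>0\mid F_t\big)\le1-\beta_t(z).
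\]
The inequality $\ln(1/r)\ge1-r$ now gives $\E\ln\big(\mu_{t+1}(Y)/\mu_t(Y)\big)\ge\E\,\beta_t(Y)$. Summed over $t$, the left-hand side is at most $\E\ln(1/\mu_0(Y))$. This is the conditional entropy of $Y$ given $F$, which is at most $\ln N$.
\end{proof}

For the rest of the paper, the labeling is fixed-point-free, $n$ is sufficiently large, and
\[
k=\lceil n^{1/4}\rceil,\qquad T=k^2,\qquad p=k^{-3},\qquad b=\lceil5\ln n\rceil .
\]
Note that $Tp=1/k$ and $b/k\le1/2$.

\section{Greedy orderings}\label{sec:order}

For states $s$ and $s'$, let $\rho(s,s')$ be the probability that $s\reach{A}s'$, where $A$ is a $(1/k)$-random subset of $V$. The next lemma replaces the linear order in the greedy rule.

\begin{lemma}\label{lem:order}
Let $s$ be a state and let $U$ be a nonempty set of vertices not containing the vertex of $s$. Suppose that $w\colon U\to(0,\infty)$ and $W>0$ satisfy $w(U)\le W$ and $w(u)\le pW$ for all $u\in U$. Then $U$ can be ordered so that every $v\in U$ satisfies
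\begin{equation}\label{eq:order}
\sum_{u\text{ after }v}w(u)\,\rho(s[v],s[u])\le\frac{5W\ln n}{k}.
\end{equation}
\end{lemma}

\begin{proof}
Scale the weights so that $W=1$. The hypotheses pass to subsets of $U$, so it is enough to find a suitable first vertex. Suppose there is none, that is, $\sum_{u\in U\setminus\{v\}}w(u)\rho(s[v],s[u])>5\ln n/k$ for all $v\in U$. We construct a fixed-point cycle.

Partition $V$ randomly into $A_1,\dots,A_k$ as in Lemma~\ref{lem:neg}. The sum $k^3w(A_i\cap U)$ has mean at most $k^2$ and independent terms in $[0,1]$, so
\begin{equation}\label{eq:chernoff}
\Pr\big(w(A_i\cap U)>2/k\big)\le e^{-k^2/3}.
\end{equation}
Call the partition \emph{balanced} if $w(A_i\cap U)\le2/k$ for all $i$.

For $v\in U$ and $A\subseteq V$, let $f_v(A)$ be the total weight of the vertices $u\in(A\cap U)\setminus\{v\}$ with $s[v]\reach{A}s[u]$. Put $g_v(A)=\max\{0,\,1-\frac k2f_v(A)\}$, which is decreasing in $A$. The events $u\in A_1$ and $s[v]\reach{A_1}s[u]$ are independent, so our assumption gives $\E f_v(A_1)>5\ln n/k^2$. Since $f_v(A_1)\le w(A_1\cap U)\le1$, it follows from~\eqref{eq:chernoff} that
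\[
\E\,g_v(A_1)\le1-\frac k2\Big(\E f_v(A_1)-\Pr\big(f_v(A_1)>2/k\big)\Big)\le1-\frac{2\ln n}{k}.
\]

In each nonempty set $A_i\cap U$, independently choose a \emph{head} $h_i$ with probability proportional to its weight. Say that $v\in U$ is \emph{served} if $s[v]\reach{A_i}s[h_i]$ for some $i$ with $h_i\ne v$. Given a balanced partition, the head $h_i$ serves $v$ with probability $f_v(A_i)/w(A_i\cap U)\ge\frac k2f_v(A_i)$. Hence $v$ is unserved with probability at most $\prod_ig_v(A_i)$. By Lemma~\ref{lem:neg}, the probability that some vertex is unserved is at most
\[
ke^{-k^2/3}+n\Big(1-\frac{2\ln n}{k}\Big)^k\le ke^{-k^2/3}+\frac1n<1 .
\]

Fix an outcome in which every vertex of $U$ is served. Then every head is served by another head, so there are distinct indices $i_1,\dots,i_m$, with $m\ge2$, such that
\[
s[h_{i_{j-1}}]\reach{A_{i_j}}s[h_{i_j}]\qquad\text{for }j=1,\dots,m,\text{ where }i_0=i_m.
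\]
Apart from its first vertex, the $j$-th of these valued paths lies in $A_{i_j}$. The parts are disjoint, so together the paths form a fixed-point cycle, a contradiction.
\end{proof}

For each choice of $s,U,w,W$, we fix one such ordering and call it the \emph{greedy ordering}.

\section{A random valued path}\label{sec:walk}

Let $s^\star$ be the state in Theorem~\ref{thm:reach}. If more than $n$ states at some vertex are reachable from $s^\star$, there is nothing to prove. We therefore assume that \emph{at most $n^2$ states are reachable from $s^\star$}.

We grow a valued path from $s^\star$, called the \emph{walk}, in phases of $T$ steps. The walk mostly follows greedy orderings, with two kinds of randomness added. It occasionally takes a detour, so that every offer has some chance of being accepted. It also chooses each move from a small random batch of vertices, so that the continuations it might have taken use only a small random part of the graph.

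\paragraph{The process.}
Choose a $(b/k)$-random subset $Z\subseteq V$, the \emph{reserve}. We maintain a current state, initially $s^\star$, and a set $U$ of \emph{free} vertices, initially all vertices except that of $s^\star$. Each free vertex $u$ has a \emph{loss} $L(u)$, initially $0$, and a \emph{weight} $w(u)=e^{pL(u)}$. The following is repeated at most $k^2$ times.
\begin{enumerate}[(1)]
\item While $|U|\ge2$ and some $u\in U$ has $w(u)>p\,w(U)$, \emph{discard} such a vertex from $U$.
\item If $|U|=1$, stop. Otherwise run a phase, and then update the losses.
\end{enumerate}
When a phase begins, every free vertex has at most a $p$-fraction of the total weight. Thus $|U|\ge k^3>T$, and since a phase removes at most $T$ vertices, $U$ never becomes empty.

\paragraph{A phase.}
Let $s_0$ and $U_0$ be the current state and the free set at the start of the phase, and put $W=w(U_0)$. The weights and $W$ stay fixed throughout the phase. For $t=0,\dots,T-1$, step $t$ proceeds as follows, using fresh randomness.
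\begin{enumerate}[(i)]
\item With probability $1-1/k$ the step is \emph{greedy}, and $U_t$ receives the greedy ordering for $s_t,U_t,w,W$. Otherwise the step is a \emph{detour}, and $U_t$ is ordered by drawing its vertices one at a time, without replacement, with probabilities proportional to their weights.
\item Choose a $p$-random subset $Q_t\subseteq U_0$, the \emph{batch}. The first vertex $c_t$ of $U_t\cap Q_t$ in the ordering is \emph{picked}, and the vertices of $U_t$ before it are \emph{skipped}. Put $U_{t+1}=U_t\setminus\{c_t\}$.
\item If $c_t\notin Z$, the walk \emph{moves to} $c_t$, and $s_{t+1}=s_t[c_t]$. Otherwise $s_{t+1}=s_t$.
\end{enumerate}
If $U_t\cap Q_t=\emptyset$, then nothing is picked, all of $U_t$ is skipped, and the state and the free set are unchanged. We write
\[
P=U_0\setminus U_T\qquad\text{and}\qquad B_t=Q_{t+1}\cup\dots\cup Q_{T-1}.
\]

No vertex is picked twice, so the walk is a valued path. Moreover, the process tests only picked vertices for membership in $Z$. Therefore, given its history up to the end of any step, the free vertices lie in $Z$ independently with probability $b/k$.

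\paragraph{Updating the losses.}
For $0\le t<T$ and $u\in U_T$, call the pair $(t,u)$ \emph{regular} if step $t$ is greedy, the walk moves in that step, and $u$ is not skipped in it. In this case $u$ comes after $c_t$ in the ordering. A regular pair $(t,u)$ is
\begin{itemize}
\item \emph{repeated} if $s_{t'}[u]=s_t[u]$ for some $t'$ with $t<t'<T$;
\item \emph{loose} if, for a fresh $(1/k)$-random subset $A\subseteq U_T$, the relation $s_t[u]\reach{P\cup A}s_T$ holds with probability less than $1/2$.
\end{itemize}
Both properties are determined by the history of the process. Let $\lambda(u)$ be the number of $t$ for which $(t,u)$ is repeated or loose. At the end of the phase, we add $\lambda(u)$ to $L(u)$ for each $u\in U_T$.

The following lemma is the main step of the proof. It shows that, in the weighted sense, only an $O(\ln n/k)$-fraction of the pairs contribute to the losses.

\begin{lemma}\label{lem:phase}
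Given any history up to the start of a phase,
\[
\E\sum_{u\in U_T}w(u)\lambda(u)\le30\,kW\ln n .
\]
\end{lemma}

\begin{proof}
We treat the two kinds of pairs separately. The weight of a pair $(t,u)$ is $w(u)$.

\medskip\noindent\emph{Repeated pairs.}
Condition on steps $0,\dots,t$, and suppose that step $t$ is greedy and moves to $c_t$. If $(t,u)$ is repeated, then the walk from $s_{t+1}=s_t[c_t]$ to $s_{t'}$, followed by the offer at $u$, shows that $s_t[c_t]\reach{B_t}s_t[u]$. The set $B_t$ is independent of the conditioning, and it is a $q$-random subset of $U_0$ for some $q\le Tp=1/k$. So $(t,u)$ is repeated with probability at most $\rho(s_t[c_t],s_t[u])$. Summing over $u$ by~\eqref{eq:order}, and then over the $k^2$ steps, we find that the repeated pairs have expected total weight at most $5kW\ln n$.

\medskip\noindent\emph{Loose pairs.}
Let $X_t$ be the record of step $t$: its type, its ordering, the picked vertex (if any), and whether that vertex lies in $Z$. The full record $X=(X_0,\dots,X_{T-1})$ determines all $s_t$ and $U_t$, and hence which pairs are loose. For a state $z$, let
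\[
D_t(z)=\{u\in U_t : s_t[u]\reach{B_t}z\text{ does not hold}\},
\]
and put
\[
\Gamma_t=\frac{w(D_t(s_T)\cap Q_t)}{w(U_t\cap Q_t)},
\]
where $0/0=0$. We bound $\sum_t\E\,\Gamma_t$ from above by conditioning on the batches, and from below by conditioning on the record.

For the upper bound, we apply Lemma~\ref{lem:entropy} with $F=(Q_0,\dots,Q_{T-1})$ and $Y=s_T$. Since $s_T$ is reachable from $s^\star$, we may take $N=n^2$. Note that $F_t$ determines $D_t(z)$. Let $E_{t,z}$ be the event that the walk moves to a vertex of $D_t(z)$ in step $t$. If the walk moves to $u$ in step $t$, then the rest of the phase shows that $s_t[u]\reach{B_t}s_T$. Thus $E_{t,z}$ is disjoint from $\{s_T=z\}$, as required.

Given $F_t$, step $t$ is a detour with probability $1/k$. In a detour, each $u\in U_t\cap Q_t$ is picked with probability $w(u)/w(U_t\cap Q_t)$, and the picked vertex lies outside $Z$ with probability at least $1/2$. Hence $\beta_t(s_T)\ge\Gamma_t/(2k)$, and Lemma~\ref{lem:entropy} gives
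\begin{equation}\label{eq:upper}
\sum_{t=0}^{T-1}\E\,\Gamma_t\le4k\ln n .
\end{equation}

For the lower bound, fix a value of $X$. Given the batches, its probability is zero unless each $Q_t$ contains the vertex picked in step $t$ (if any) and none of the vertices skipped in step $t$. Subject to this, its probability does not depend on the batches. Consequently, given $X$, the events $\{v\in Q_t\}$ are mutually independent over all $v\in U_0$ and all $t$. Such an event has probability $1$ if $v=c_t$, probability $0$ if $v$ is skipped in step $t$, and probability $p$ otherwise.

Let $(t,u)$ be loose. No vertex of $U_T$ was picked, so given $X$, the vertices of $U_T$ lie in $B_t$ independently, each with probability at most $Tp=1/k$. Also $B_t\subseteq P\cup(B_t\cap U_T)$. The definition of a loose pair therefore gives
\[
\Pr\big(u\in D_t(s_T)\mid X\big)>\frac12 .
\]
Given $X$, this event depends only on $B_t$, so it is independent of $Q_t$. Since $u$ comes after $c_t$, it lies in $Q_t$ with probability $p$. Conditioned on this as well, $w(U_t\cap Q_t)$ has expectation at most $w(u)+w(c_t)+pW\le3pW$. By Jensen's inequality,
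\[
\E\left[\frac{\mathbf 1_{u\in D_t(s_T)\cap Q_t}}{w(U_t\cap Q_t)}\;\middle|\;X\right]\ge\frac12\cdot p\cdot\frac1{3pW}=\frac1{6W}.
\]
Multiply by $w(u)$ and sum over the loose pairs. This shows that their total weight is at most $6W\sum_t\E[\Gamma_t\mid X]$. By~\eqref{eq:upper}, its expectation is at most $24kW\ln n$. Adding the bound for repeated pairs proves the lemma.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We first find a run of the process in which little is lost, and then count the offers received by a vertex that is free at the end. Let $M$ be the number of discarded vertices.

\begin{lemma}\label{lem:run}
With positive probability, all of the following hold when the process ends.
\begin{enumerate}[(a)]
\item In every phase, each regular pair $(t,u)$ that is not loose satisfies $s_t[u]\reach{P\cup(Z\cap U_T)}s_T$.
\item Every vertex $u$ that is still free satisfies $M+L(u)\le62\,k^3\ln n$.
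\item No vertex has been skipped more than $2k^3\ln n$ times.
\item The number of detours plus $|Z|$ is at most $2(1+b)k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the history up to the end of a phase, $Z\cap U_T$ is a $(b/k)$-random subset of $U_T$. It can thus be coupled to contain the union of $b$ independent $(1/k)$-random subsets of $U_T$. So the relation fails for a given regular pair that is not loose with probability at most $2^{-b}\le n^{-3}$. There are at most $k^4n\le16n^2$ pairs in all, so (a) fails with probability at most $16/n$.

(b) Consider the potential $\Phi=e^{pM}w(U)$, where $M$ counts the discards so far. Initially $\Phi=n-1$. A discard multiplies $w(U)$ by less than $1-p\le e^{-p}$, so it does not increase $\Phi$. In a phase we have $p\lambda(u)\le pT\le1$, and hence $e^{p\lambda(u)}\le1+2p\lambda(u)$. By Lemma~\ref{lem:phase}, the expected total weight after the update is at most
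\[
W+2p\cdot30\,kW\ln n=W\Big(1+\frac{60\ln n}{k^2}\Big).
\]
There are at most $k^2$ phases, so the final value of $\Phi$ has expectation at most $n^{61}$. By Markov's inequality, it exceeds $n^{62}$ with probability at most $1/n$. Since $e^{p(M+L(u))}\le\Phi$ for every free $u$, this also bounds the probability that (b) fails.

(c) Reveal each batch by scanning the ordering until a member of the batch is found. Whenever the scan arrives at $u$, this vertex is picked with probability $p$, after which it is no longer free. So $u$ is skipped at least $m$ times with probability at most $(1-p)^m$. By a union bound, (c) fails with probability at most $1/n$.

(d) There are at most $k^4$ steps, so the expected number of detours is at most $k^3$. Also $\E|Z|=bn/k\le bk^3$. By Markov's inequality, (d) fails with probability at most $1/2$.

The four failure probabilities add up to less than $1$.
\end{proof}

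\ThmReach*

\begin{proof}
Fix a run as in Lemma~\ref{lem:run}, and let $u$ be a vertex that is free at the end. Call step $t$ of a phase \emph{good} if $(t,u)$ is regular and is neither repeated nor loose. As the walk never visits $u$, the offer $s_t[u]$ of each good step is reachable from $s^\star$.

\medskip\noindent\emph{Different good steps make different offers at $u$.}
For two steps of the same phase, this holds because the earlier pair is not repeated. Now let $y=s_t[u]$ be the offer of a good step, and suppose that $y=s[u]$, where $s$ is the current state in some step of a later phase. Let $P$, $U_T$, and $s_T$ refer to the earlier phase.

By~(a), there is a valued path from $y$ to $s_T$ whose interior vertices lie in $P\cup Z$. The walk continues from $s_T$ to $s$, and the vertices that it visits after $s_T$ lie in $U_T\setminus(Z\cup\{u\})$. This set is disjoint from $P\cup Z$, and it contains neither $u$ nor the vertex of $s_T$. So the two pieces form a valued path from $y$ to $s$. Since $y$ is an offer of $s$, we obtain a fixed-point cycle, a contradiction.

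\medskip\noindent\emph{Almost $n$ steps are good.}
If the process runs for $k^2$ phases, it makes $k^4\ge n$ steps. Otherwise it ends with a single free vertex, having picked $n-2-M$ vertices. In both cases it makes at least $n-2-M$ steps.

A step that is not good is a detour, or picks a vertex of $Z$, or skips $u$, or contributes to $L(u)$. (A step that picks nothing skips $u$.) At most $|Z|$ steps pick a vertex of $Z$. By (b), (c), and (d), the number of good steps is therefore at least
\begin{align*}
n-2-\big(M+L(u)\big)-2k^3\ln n-2(1+b)k^3
&\ge n-2-74\,k^3\ln n-4k^3\\
&\ge n-80\,n^{3/4}\ln n ,
\end{align*}
where we used $b\le5\ln n+1$ and $k^3=(1+o(1))n^{3/4}$.
\end{proof}

\ThmMain*

\begin{proof}
Suppose that $\KN$ has a fixed-point-free $d$-labeling. We may assume that $n$ exceeds a sufficiently large absolute constant. There are only $d$ states at each vertex, so Theorem~\ref{thm:reach} gives $n-80\,n^{3/4}\ln n\le d$. In particular $n\le2d$, and hence $n\le d+80\,(2d)^{3/4}\ln(2d)$.
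\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Fix a state $s^\star$. Apply Theorem~\ref{thm:reach}, delete the vertex that it provides, and repeat until only a constant number of vertices remain. When $m$ vertices are left, the next deleted vertex has at least $m-80\,n^{3/4}\ln n$ states reachable from $s^\star$. Summing over $m$ gives $n^2/2-O(n^{7/4}\log n)$ distinct reachable states.
\end{proof}

Finally, we indicate where the exponent comes from. Suppose that detours have probability $\eta$, and regard $p$ and $T$ as free parameters. Up to logarithmic factors, our estimates lose $\eta n$ steps to detours, $1/p$ to skipping, $Tpn$ to the reserve and to repeated pairs, and $n/(\eta T)$ to loose pairs. The product of these four terms is $n^3$, and our choice of parameters makes each of them about $n^{3/4}$.

\small
\begin{thebibliography}{CGMMM21}

\bibitem[AAC+22]{AAC22}
Hannaneh Akrami, Noga Alon, Bhaskar Ray Chaudhury, Jugal Garg, Kurt Mehlhorn, and Ruta Mehta.
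\newblock EFX allocations: Simplifications and improvements.
\newblock arXiv:2205.07638, 2022.

\bibitem[AHK12]{AHK12}
Sanjeev Arora, Elad Hazan, and Satyen Kale.
\newblock The multiplicative weights update method: a meta-algorithm and applications.
\newblock {\em Theory Comput.}, 8:121--164, 2012.

\bibitem[AK21]{AK21}
Noga Alon and Michael Krivelevich.
\newblock Divisible subdivisions.
\newblock {\em J. Graph Theory}, 98(4):623--629, 2021.

\bibitem[BBK22]{BBK22}
Benjamin Aram Berendsohn, Simona Boyadzhiyska, and L\'aszl\'o Kozma.
\newblock Fixed-point cycles and approximate EFX allocations.
\newblock In {\em MFCS 2022}, LIPIcs 241, pages 17:1--17:13, 2022. See also arXiv:2201.08753.

\bibitem[BDKY15]{BDKY15}
Itai Benjamini, Hugo Duminil-Copin, Gady Kozma, and Ariel Yadin.
\newblock Disorder, entropy and harmonic functions.
\newblock {\em Ann. Probab.}, 43(5):2332--2373, 2015.

\bibitem[CGHS24]{CGHS24}
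Rutger Campbell, J.~Pascal Gollin, Kevin Hendrey, and Raphael Steiner.
\newblock Optimal bounds for zero-sum cycles. I. Odd order.
\newblock arXiv:2406.19855, 2024.

\bibitem[CGM+21]{CGMMM21}
Bhaskar Ray Chaudhury, Jugal Garg, Kurt Mehlhorn, Ruta Mehta, and Pranabendu Misra.
\newblock Improving EFX guarantees through rainbow cycle number.
\newblock In {\em EC 2021}, pages 310--311, 2021. Full version: arXiv:2103.01628.

\bibitem[CSSS23]{CSSS23}
Shayan Chashm Jahan, Masoud Seddighin, Seyed-Mohammad Seyed-Javadi, and Mohammad Sharifi.
\newblock Rainbow cycle number and EFX allocations: (Almost) closing the gap.
\newblock In {\em IJCAI 2023}, pages 2572--2580, 2023. Full version: arXiv:2212.09482.

\bibitem[Diw24]{Diw24}
Ajit A. Diwan.
\newblock Cycles of weight divisible by $k$.
\newblock Preprint, 2024.

\bibitem[DR98]{DR98}
Devdatt Dubhashi and Desh Ranjan.
\newblock Balls and bins: A study in negative dependence.
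\newblock {\em Random Structures Algorithms}, 13(2):99--124, 1998.

\bibitem[KK76]{KK76}
Daniel J. Kleitman and D.~J. Kwiatkowski.
\newblock A lower bound on the length of a sequence containing all permutations as subsequences.
\newblock {\em J. Combin. Theory Ser. A}, 21(2):129--136, 1976.

\bibitem[KS24]{KS24}
Markus Kirchweger and Stefan Szeider.
\newblock Computing small rainbow cycle numbers with SAT modulo symmetries.
\newblock In {\em CP 2024}, LIPIcs 307, pages 37:1--37:11, 2024.

\bibitem[KV83]{KV83}
Vadim A. Kaimanovich and Anatoly M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann. Probab.}, 11(3):457--490, 1983.

\bibitem[MS21]{MS21}
Tam\'as M\'esz\'aros and Raphael Steiner.
\newblock Zero sum cycles in complete digraphs.
\newblock {\em European J. Combin.}, 98:103399, 2021.

\bibitem[Siv26]{Siv26}
Varun Sivashankar.
\newblock A linear bound on the rainbow cycle number and approximate EFX.
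\newblock arXiv:2607.27455, 2026.

\end{thebibliography}

\end{document}
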